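\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\W}{\mathrm W}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uncertainty principles on nilpotent Lie groups]{Benedicks-type uncertainty principles on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism $\alpha:G\to G'$ of simply connected nilpotent Lie groups defines a time-frequency representation on $G$. For $G=G'=\R^d$ these are the metaplectic Wigner distributions in normal form. We determine, for all $G$, $G'$ and $\alpha$, whether such a representation can have a support of finite measure. The uncertainty principle holds exactly when $\alpha$ is non-trivial on the generic coadjoint stabilizers, and it is stable exactly when $\alpha$ is injective. In particular, the short-time Fourier transform satisfies the strong Benedicks--Amrein--Berthier principle on every simply connected nilpotent Lie group. We also prove Benedicks's theorem for the Fourier transform on every such group, for supports with a finite moment of sufficiently high order. No condition is imposed on the rank of the transforms.

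\smallskip\noindent\textbf{Keywords.} Uncertainty principle, short-time Fourier transform, nilpotent Lie group, coadjoint orbit, Kashiwara--Vergne equation
\end{abstract}
\maketitle

\section{Introduction}

A non-zero function in $L^2(\R^d)$ and its Fourier transform cannot both vanish outside sets of finite measure. This theorem of Benedicks \cite{Be} and Amrein--Berthier \cite{AB} has a counterpart in time-frequency analysis \cite{Jam,Jan,Wi}:
\begin{center}
\emph{A short-time Fourier transform with a support of finite measure is zero.}\quad $(*)$
\end{center}
Gr\"ochenig and Shafkulovska \cite{GS} determined the metaplectic Wigner distributions that share this property. They reduce the problem to $(*)$, arrive at a matrix condition, and ask about its geometric meaning. Their method is developed further in \cite{GS2}.

Both principles make sense on a non-abelian group, with frequencies measured by the Plancherel measure. Here much less is known, even for nilpotent Lie groups. The principle for the Fourier pair was proved for particular classes by Price and Sitaram \cite{PS} and by Echterhoff, Kaniuth and Kumar \cite{EKK}. On a general nilpotent group it is known for compact supports \cite{LR,AL}, and also when the Plancherel measure is weighted by the rank of the Fourier transform \cite{AL}. The analogue of $(*)$ was studied by Bansal and Kumar \cite{BK}, and Sharma and Kumar \cite{SK} obtained it for the Heisenberg groups and some low-dimensional nilpotent groups.

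The obstacle is a lack of compactness. On $\R^d$, a cutoff in space followed by a cutoff in frequency is a Hilbert--Schmidt operator. On a non-abelian nilpotent group almost all irreducible representations are infinite-dimensional, and the Hilbert--Schmidt norm is infinite. We find a substitute that works for every nilpotent group, and use it to extend the classification of \cite{GS} to all of them.

By a \emph{nilpotent group} we mean a connected, simply connected nilpotent Lie group. We write $\hat f(\pi)=\int_Gf(y)\pi(y)^*\,dy$, and $\mu$ is the Plancherel measure on $\widehat G$. Given a continuous homomorphism $\alpha:G\to G'$ of nilpotent groups, $f\in L^2(G)$ and $g\in L^2(G')$, put
\begin{equation}\label{eq:W}
\W_\alpha(f,g)(x,\pi)=\int_G f(y)\,\overline{g(x^{-1}\alpha(y))}\,\pi(y)^*\,dy,\qquad (x,\pi)\in G'\times\widehat G .
\end{equation}
For almost every $x$ this is the Fourier transform of an $L^2$-function, and the integral of $\|\W_\alpha(f,g)\|_{HS}^2$ is $\|f\|^2\|g\|^2$. We say that $\W_\alpha$ \emph{satisfies Benedicks's principle} if a support of finite measure forces $f=0$ or $g=0$. The principle is \emph{stable} if for every $g\ne0$ and every $\Omega\subseteq G'\times\widehat G$ of finite measure there is $C=C(g,\Omega)$ with
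\begin{equation}\label{eq:stable}
\|f\|^2\le C\int_{\Omega^c}\|\W_\alpha(f,g)(x,\pi)\|_{HS}^2\,dx\,d\mu(\pi),\qquad f\in L^2(G).
\end{equation}

\medskip
\textbf{Examples.} (i) The identity map gives the short-time Fourier transform on $G$.

(ii) For $G=G'=\R^d$, the map $\alpha$ is a matrix. Every metaplectic Wigner distribution can be brought into the form \eqref{eq:W}, and the criterion of \cite{GS} becomes $\alpha\ne0$.

(iii) Let $G$ be the Heisenberg group and $\alpha:G\to G/[G,G]=\R^2$ the quotient map. Although $\alpha\neq0$, the principle fails. It suffices to take $g$ compactly supported, and $f$ band-limited in the central variable and compactly supported in the other two.

(iv) For the four-dimensional Engel group, the quotient map onto $G/[G,G]=\R^2$ does satisfy the principle.
\medskip

Coadjoint geometry explains these differences. For $\xi\in\g^*$ let
\[
\g_\xi=\{X\in\g:\xi([X,\g])=0\}
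\]
be its stabilizer, that is, the conormal space of its orbit. Call $\xi$ \emph{regular} if $\dim\g_\xi$ is minimal. The stabilizers of the regular functionals span an ideal $\h$, known in invariant theory as the Frobenius semiradical \cite{Oo}. It contains the centre. Let $H=\exp\h$.

\begin{theorem}\label{thm:main}
Let $\alpha:G\to G'$ be a homomorphism of nilpotent groups, $G\neq\{e\}$.
\begin{enumerate}
\item[(i)] If $\alpha$ is injective, then $\W_\alpha$ satisfies Benedicks's principle stably.
\item[(ii)] If $\alpha$ is not injective and $\alpha(H)\ne\{e\}$, then $\W_\alpha$ satisfies Benedicks's principle, but not stably.
\item[(iii)] If $\alpha(H)=\{e\}$, then $\W_\alpha(f,g)$ has a support of finite measure for some non-zero $f$ and $g$.
\end{enumerate}
In particular, $(*)$ holds on every non-trivial nilpotent group, in the form \eqref{eq:stable}.
\end{theorem}

Thus the window has to move in a direction conormal to the generic coadjoint orbits. On $\R^d$ the orbits are points, and every direction qualifies.

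The proof has three ingredients.

(i) A set of finite Plancherel measure corresponds to a subset of $\h^*$, usually of infinite Lebesgue measure. We show that its local density lies in some $L^q$. The argument combines Jacobians with B\'ezout's theorem, a device familiar from $L^p$-improving estimates.

(ii) The change of variables of Kashiwara and Vergne \cite{KV} converts this Euclidean information into a Schatten estimate on the group $H$ (Theorem~\ref{thm:local}). This estimate replaces the Hilbert--Schmidt bound.

(iii) Compactness allows us to use the translation argument of Amrein and Berthier, which Wilczok \cite{Wi} adapted to the Euclidean short-time Fourier transform. The kernel of $\alpha$ is then removed by Kirillov's induction.

\medskip
For $G'=G$ and trivial $\alpha$, the quadratic representation is $\W_\alpha(f,f)(x,\pi)=\overline{f(x^{-1})}\hat f(\pi)$. This brings us back to the Fourier pair. Let $|y|$ be the distance from $y$ to $e$ in a left-invariant Riemannian metric.

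\begin{theorem}\label{thm:pair}
For every nilpotent group $G\ne\{e\}$ there is an $M$ with the following property. Let $S\subseteq G$ and $E\subseteq\widehat G$ satisfy
\begin{equation}\label{eq:moment}
\int_S(1+|y|)^M\,dy<\infty,\qquad \mu(E)<\infty .
\end{equation}
If $f\in L^2(G)$ vanishes outside $S$ and $\hat f$ vanishes outside $E$, then $f=0$. An inequality
\begin{equation}\label{eq:pair}
\|f\|^2\le C_{S,E}\Big(\int_{S^c}|f|^2+\int_{E^c}\|\hat f\|_{HS}^2\,d\mu\Big),\qquad f\in L^2(G),
\end{equation}
holds for all such $S$ and $E$ if and only if $H=G$.
\end{theorem}

For \eqref{eq:pair}, the moment condition cannot be replaced by $|S|<\infty$, even when $H=G$. We do not know whether this replacement is possible in the first assertion. The classical problem for the Fourier pair is therefore settled here only under \eqref{eq:moment}. Theorem~\ref{thm:main} has no such restriction.

Section~\ref{sec:orbit} collects the facts we need from the orbit method, and Section~\ref{sec:local} contains the Schatten estimate. Injective homomorphisms are treated in Section~\ref{sec:inj} and general ones in Section~\ref{sec:general}, which ends with a test for deciding between the three cases. Theorem~\ref{thm:pair} is proved in Section~\ref{sec:quad}, and Section~\ref{sec:ex} works out the examples.

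\section{Nilpotent groups and their coadjoint orbits}\label{sec:orbit}

We identify a nilpotent group with its Lie algebra, equipped with the Campbell--Hausdorff product. Haar measure is then Lebesgue measure, and homomorphisms are linear. Measures on subspaces, quotients and duals are normalized compatibly.

\subsection{Twisted function spaces}
The induction in Section~\ref{sec:general} produces central characters, so we include one from the start. Fix a central element $Z\ne0$ of $\g$, and put
\[
\bar\g=\g/\R Z,\qquad \g_1^*=\{\xi\in\g^*:\xi(Z)=1\}.
\]
A bar always denotes the quotient by $\R Z$. Let $\cH(G)$ be the Hilbert space of functions with $f(y+sZ)=e^{2\pi is}f(y)$ and $\int_{\bar G}|f|^2<\infty$. For smooth $\phi\in\cH(G)$ with compact support modulo $\R Z$, and a Borel set $\Sigma\subseteq\g_1^*$ that is invariant under the coadjoint action, define
\begin{equation}\label{eq:Q}
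Q_\Sigma\phi(x)=\int_\Sigma\int_{\bar\g}\phi(xy)e^{-2\pi i\xi(y)}\,dy\,d\xi .
\end{equation}
The \emph{untwisted case} is obtained by applying these definitions to $\g\oplus\R Z$. Then the Hilbert space is $L^2(G)$ and the hyperplane is $\g^*$.

\subsection{The Plancherel measure}
The form $B_\xi=\xi([\,\cdot\,,\cdot\,])$ on $\bar\g$ is a bivector field on $\g_1^*$ whose range is the tangent space of the orbit. Let $2d$ be its maximal rank and $t=\dim\bar\g-2d$. Contraction of the volume form with $B_\xi^{\wedge d}/d!$ gives a $t$-form $\omega$ on $\g_1^*$. Up to sign, its coefficients are the Pfaffians of the principal $2d\times2d$ submatrices of $B_\xi$. In particular, \emph{they are polynomials}.

\begin{proposition}\label{prop:orbit}
\textup{(a)} There are an invariant, non-empty, Zariski open set $U\subseteq\g_1^*$, a rational submersion $p:U\to\R^t$ whose fibres are the orbits, and a polynomial $\Pf$ without zeros on $p(U)$, such that
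\[
\omega=\pm\Pf(p)\,dp_1\wedge\dots\wedge dp_t .
\]

\textup{(b)} Formula \eqref{eq:Q} defines a projection-valued measure on $\cH(G)$. It vanishes on null sets and commutes with left translations.

\textup{(c)} Put $\mu(\Sigma)=\int_{p(\Sigma\cap U)}|\Pf(\lambda)|\,d\lambda$. In the untwisted case, under Kirillov's correspondence, $\mu$ is the Plancherel measure and $\widehat{Q_\Sigma f}=1_\Sigma\hat f$.
\end{proposition}

\begin{proof}
This is a reformulation of the following results of Kirillov and Puk\'anszky \cite[\S\S3.1, 4.2, 4.3]{CG}. Take a basis $X_1=Z,X_2,\dots,X_n$ whose initial segments span ideals. There are a set $I\subseteq\{2,\dots,n\}$ of $2d$ indices and an invariant Zariski open cone in $\g^*$ on which the Pfaffian $\Pf$ of $(\xi[X_i,X_j])_{i,j\in I}$ is invariant and non-zero. Every orbit $\mathcal O$ in the cone is a graph over the coordinates $\xi_I$. The other coordinates of its point with $\xi_I=0$ are given by rational functions $\xi_j+r_j(\xi_1,\dots,\xi_{j-1})$, $j\notin I$. Finally,
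\[
\tr\hat\phi(\pi_{\mathcal O})=|\Pf|^{-1}\int_{\mathcal O}\int\phi(y)e^{-2\pi i\xi(y)}\,dy\,d\xi_I .
\]

Let $U$ be the intersection of the cone with $\g_1^*$, and let $p$ consist of the above functions with $j\ne1$. The two forms in (a) are annihilated by the tangent vectors of the orbits, so they are proportional. Their coefficients at $\bigwedge_{j\notin I,\,j\ne1}d\xi_j$ agree up to sign. This proves (a).

The map $\xi\mapsto(\xi_I,p(\xi))$ preserves Lebesgue measure. Hence the character formula turns \eqref{eq:Q} into $Q_\Sigma\phi(x)=\int_\Sigma\tr(\hat\phi(\pi)\pi(x))\,d\mu(\pi)$. For $\Sigma=\g_1^*$ this is the inversion formula. So $\mu$ is the Plancherel measure of $G/\mathbb ZZ$ on the representations with our central character, and (b), (c) follow from the Plancherel theorem.
\end{proof}

By (a), $\mu(\Sigma)$ is the integral of $|\omega|$ over the part of $\Sigma$ in any cross-section of the generic orbits.

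\subsection{Restriction to ideals}
\begin{lemma}\label{lem:red}
\textup{(a)} Let $\mathfrak k\ni Z$ be an ideal, and put $f^s(k)=f(sk)$ for $k\in\exp\mathfrak k$. If $\Sigma$ agrees almost everywhere with the preimage of an invariant set $\Sigma'\subseteq\mathfrak k_1^*$, then $(Q_\Sigma f)^s=Q_{\Sigma'}f^s$ for almost all $s$.

\textup{(b)} Let $Y\notin\R Z$ be central. For $c\in\R$ put
\[
\g_c=\g/\R(Y-cZ),\qquad f_c(y)=\int_\R f(y+sY)e^{-2\pi ics}\,ds .
\]
Then $f\mapsto(f_c)$ is unitary from $\cH(G)$ onto $\int^\oplus\cH(G_c)\,dc$, and $(Q_\Sigma f)_c=Q_{\Sigma^c}f_c$, where $\Sigma^c=\{\xi\in\Sigma:\xi(Y)=c\}$.
\end{lemma}

\begin{proof}
It suffices to consider test functions. For (a), apply Fourier inversion along $\mathfrak k^\perp$ in \eqref{eq:Q}. For (b), use Plancherel's theorem along $\R Y$ and note that \eqref{eq:Q} reads $Q_\Sigma\phi=\int Q_{\Sigma^c}\phi_c\,dc$.
\end{proof}

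Since $U$ is dense in the regular set, $\h$ is spanned by the $\g_\xi$ with $\xi\in U$. Moreover,
\begin{equation}\label{eq:dp}
\bar\g_\xi=\operatorname{span}\{dp_1(\xi),\dots,dp_t(\xi)\},\qquad\xi\in U.
\end{equation}
Thus the rational map $p$ and the polynomial form $\omega$ descend to $\h_1^*$, and we keep their names. For invariant $\Sigma$, let $\Sigma^\flat\subseteq\h_1^*$ be the set of restrictions of the elements of $\Sigma\cap U$. It is invariant, and its preimage agrees with $\Sigma$ on $U$. We write $R_\Sigma=Q_{\Sigma^\flat}$ for the corresponding projection on $\cH(H)$. By Lemma~\ref{lem:red}(a),
\begin{equation}\label{eq:fibre}
(Q_\Sigma f)^s=R_\Sigma f^s\qquad\text{on almost every coset } sH .
\end{equation}

\section{Local compactness of spectral projections}\label{sec:local}

By \eqref{eq:fibre}, no compactness can be expected in the directions transversal to $H$. The next theorem says that this is the only obstruction. We assume $m=\dim\bar\h\ge1$, which is automatic in the untwisted case.

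\begin{theorem}\label{thm:local}
There is an $r<\infty$ such that for every compact $K\subseteq\bar H$ there is a constant $C$ with the following property. If $\Sigma\subseteq\g_1^*$ is an invariant Borel set, $A$ is a Borel subset of a left translate of $K$, and $(e_j)$ is an orthonormal system in $\cH(H)$ supported in $A$, then
\[
\sum_j\|R_\Sigma e_j\|^r\le C\,|A|\,\mu(\Sigma)^m .
\]
In particular, if $\mu(\Sigma)<\infty$, then $R_\Sigma1_A$ is compact and $\|R_\Sigma1_A\|^r\le C|A|\mu(\Sigma)^m$.
\end{theorem}

We first show that $\Sigma^\flat$ is thin. Identify $\h_1^*$ with $\R^m$, let $D=[0,1]^m$, and put $\theta(\xi)=|\Sigma^\flat\cap(\xi+D)|$.

\begin{lemma}\label{lem:thin}
There are an integer $q$ and a constant $C$, independent of $\Sigma$, with $\int_{\R^m}\theta^q\le C\mu(\Sigma)^m$.
\end{lemma}

\begin{proof}
Consider $\mathbf p(\zeta)=(p(\zeta_1),\dots,p(\zeta_m))\in\R^{mt}$ for $\zeta\in(\R^m)^m$. By \eqref{eq:dp} there is a point $\zeta^0$ such that the covectors $dp_j(\zeta_i^0)$ together span $\bar\h$. The surjective map $d\mathbf p(\zeta^0)$ is therefore injective on the diagonal $\{(\xi,\dots,\xi)\}$. Choose a linear complement $V$ of its kernel that contains the diagonal, and set
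\[
J(\zeta)=\det\big(d\mathbf p(\zeta)|_V\big)\prod_{i=1}^m\Pf(p(\zeta_i)).
\]
Up to sign, this is the value of $\omega(\zeta_1)\wedge\dots\wedge\omega(\zeta_m)$ on a basis of $V$. Hence $J$ is a polynomial, and $J(\zeta^0)\ne0$.

Let $F=|J|\,1_{(\Sigma^\flat)^m}$. By B\'ezout's theorem, the number of non-degenerate solutions of $\mathbf p(\zeta)=\lambda$ in a translate $v+V$ is bounded independently of $v$ and $\lambda$. The area formula gives $\int_{v+V}F\le C\mu(\Sigma)^m$. All cubes $(\xi+D)^m$ lie in $D^m+V$, which is bounded modulo $V$. A given point belongs to $(\xi+D)^m$ only for $\xi$ in a set of measure at most one. Therefore
\begin{equation}\label{eq:upper}
\int_{\R^m}\int_{(\xi+D)^m}F(\zeta)\,d\zeta\,d\xi\le\int_{D^m+V}F\le C\mu(\Sigma)^m .
\end{equation}

For a lower bound, let $N=\deg J$. Translations preserve the part of $J$ of highest degree, so $\sup|J|\ge c>0$ on every unit cube. The Remez inequality \cite{BG} bounds this supremum by $C|A|^{-N}\sup_A|J|$ for each subset $A$ of the cube with $|A|>0$. Apply it to the part of $A$ on which $|J|$ is at most twice its mean over $A$. This part has measure at least $|A|/2$, and we obtain $\int_A|J|\ge c|A|^{N+1}$. With $A=(\Sigma^\flat\cap(\xi+D))^m$, the inner integral in \eqref{eq:upper} is at least $c\,\theta(\xi)^{m(N+1)}$.
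\end{proof}

The second lemma is the nilpotent case of the change of variables in \cite{KV}, for several factors. We include its short proof.

\begin{lemma}\label{lem:KV}
For every $k\ge1$ there is a polynomial diffeomorphism $\Phi=(\Phi_1,\dots,\Phi_k)$ of $\h^k$ with Jacobian one, commuting with the translations by $(\R Z)^k$, such that
\[
y_1y_2\cdots y_k=\Phi_1(y)+\dots+\Phi_k(y),
\]
and $\kappa^{\otimes k}\circ\Phi=\kappa^{\otimes k}$ for every conjugation-invariant distribution $\kappa$ on $\h$.
\end{lemma}

\begin{proof}
We construct Lie polynomials $A_i(y)$ with $y_1\cdots y_k=\sum_ie^{\ad A_i(y)}y_i$, working in the free Lie algebra on $y_1,\dots,y_k$. Suppose that the left side minus the right side has only terms of degree at least $\ell$. For $\ell=2$ this holds with $A_i=0$. The part of degree $\ell$ has the form $\sum_i[b_i,y_i]$ with $b_i$ of degree $\ell-1$. Replacing $A_i$ by $A_i+b_i$ removes it and introduces only terms of higher degree. Since $\h$ is nilpotent, finitely many steps suffice.

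For $0\le s\le1$ let $\Phi^s_i(y)=e^{s\ad A_i(y)}y_i$, and put $\Phi=\Phi^1$. The difference $\Phi^s(y)-y$ consists of brackets of length at least two. So it is unchanged by central translations, and $\Phi^s$ is unitriangular in coordinates adapted to the lower central series. Hence each $\Phi^s$ is a polynomial diffeomorphism with Jacobian one.

The velocity field of this isotopy is $v_s(z)=\big([A_i((\Phi^s)^{-1}z),z_i]\big)_i$. It is a combination, with smooth coefficients, of the linear vector fields $z_i\mapsto[X,z_i]$, $X\in\h$, each of which annihilates $\kappa^{\otimes k}$. Thus $\partial_s(\kappa^{\otimes k}\circ\Phi^s)=(v_s\kappa^{\otimes k})\circ\Phi^s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $\mu(\Sigma)<\infty$ and, by left invariance, $A\subseteq K$. Fix a compact $K_0\subseteq\bar H$ of measure one and a real $\varphi\in C_c^\infty(\bar H)$ equal to one on $K_0K$. With $\varphi_a(x)=\varphi(ax)$, define
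\[
T=\int_{\bar H}\varphi_aR_\Sigma\varphi_a\,da .
\]
Then $0\le T\le\|\varphi\|_2^2$. Keeping only $a\in K_0$, we see that
\begin{equation}\label{eq:dom}
\|R_\Sigma e\|^2\le\langle Te,e\rangle\qquad\text{if $e$ is supported in }K.
\end{equation}
By \eqref{eq:Q}, $T$ maps test functions to test functions by $T\phi(x)=\int_{\bar\h}\chi(y)\kappa(y)\phi(xy)\,dy$, where
\[
\chi(y)=\int_{\bar H}\varphi(a)\varphi(ay)\,da,\qquad
\kappa(y)=\int_{\Sigma^\flat}e^{-2\pi i\eta(y)}\,d\eta .
\]
Here $\chi\in C_c^\infty(\bar H)$, and $\kappa$ is a conjugation-invariant distribution.

Take $k=q$ from Lemma~\ref{lem:thin}. Then $T^k\phi(x)=\int w(y)\phi(xy)\,dy$, where the distribution $w$ has compact support modulo $\R Z$ and is given by
\[
\int_{\bar\h}w\phi=\int_{\bar\h^k}\phi(y_1\cdots y_k)\prod_{i=1}^k\chi(y_i)\kappa(y_i)\,dy .
\]
We compute its Euclidean Fourier transform with Lemma~\ref{lem:KV}. The function $\Psi=\chi^{\otimes k}\circ\Phi^{-1}$ lies in $C_c^\infty(\bar\h^k)$ and does not depend on $\Sigma$. For $\xi\in\h_1^*$,
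\begin{align*}
\int_{\bar\h}w(y)e^{2\pi i\xi(y)}\,dy
&=\int_{\bar\h^k}\Psi(y)\prod_{i=1}^k\kappa(y_i)e^{2\pi i\xi(y_i)}\,dy\\
&=\int_{(\Sigma^\flat)^k}\widehat\Psi(\eta_1-\xi,\dots,\eta_k-\xi)\,d\eta .
\end{align*}
As $\widehat\Psi$ is a Schwartz function, the modulus of this expression is at most $C\Theta(\xi)^k$, where
\[
\Theta(\xi)=\sum_{\ell\in\mathbb Z^m}(1+|\ell|)^{-m-1}\theta(\xi+\ell).
\]
Plancherel's theorem, Minkowski's inequality, the bound $\theta\le1$ and Lemma~\ref{lem:thin} show that $w$ is a square-integrable function, with
\[
\|w\|_2^2\le C\int\Theta^{2k}\le C\int\theta^{2k}\le C\mu(\Sigma)^m .
\]
So $T^k1_A$ is a Hilbert--Schmidt operator whose squared norm is $|A|\,\|w\|_2^2$. By \eqref{eq:dom} and Jensen's inequality for the spectral measures of $T$,
\[
\sum_j\|R_\Sigma e_j\|^{4k}\le\sum_j\langle Te_j,e_j\rangle^{2k}\le\sum_j\|T^ke_j\|^2\le C|A|\,\mu(\Sigma)^m .
\]
This is the assertion with $r=4k$.
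\end{proof}

\section{Uncertainty principles for injective homomorphisms}\label{sec:inj}

Let $\alpha:G\to G'$ be a homomorphism with $Z\in\ker\alpha$. Fix $g\in L^2(G')$ with $\|g\|=1$, and write $g_x(y)=\overline{g(x^{-1}\alpha(y))}$. From now on $\Omega$ denotes a Borel subset of $G'\times\g_1^*$ with invariant sections $\Omega_x$. We put $|\Omega|=\int\mu(\Omega_x)\,dx$ and $(a\Omega)_x=\Omega_{a^{-1}x}$ for $a\in G'$. For $f\in\cH(G)$ let
\[
\cE_\Omega(f)=\int_{G'}\|Q_{\Omega_x}(fg_x)\|^2\,dx\le\|f\|^2 .
\]
In the untwisted case this is the integral of $\|\W_\alpha(f,g)\|_{HS}^2$ over $\Omega$.

\begin{theorem}\label{thm:inj}
Assume $\ker\alpha=\R Z\ne\h$ and $|\Omega|<\infty$. Then there is a $c<1$ such that $\cE_\Omega(f)\le c\|f\|^2$ for all $f\in\cH(G)$.
\end{theorem}

The proof takes place on $H$. Define a contraction
\[
L_\Omega:\cH(H)\to L^2(G';\cH(H)),\qquad (L_\Omega\phi)(x)=R_{\Omega_x}(\phi g_x).
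\]
Since $g_x(sh)=g_{\alpha(s)^{-1}x}(h)$, formula \eqref{eq:fibre} and the left invariance of $R_\Sigma$ give
\begin{gather}
\cE_\Omega(f)=\int_{G/H}\|L_{\alpha(s)^{-1}\Omega}f^s\|^2\,ds,\label{eq:energy}\\
\|L_{\alpha(z)\Omega}\,\phi(z^{-1}\cdot)\|=\|L_\Omega\phi\|,\qquad z\in H.\label{eq:cov}
\end{gather}

\begin{lemma}\label{lem:L}
Under the assumptions of Theorem~\ref{thm:inj}, $L_\Omega$ is compact. Moreover, for fixed $g$, we have $\sup_{|\Omega|\le\varepsilon}\|L_\Omega\|\to0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g'$ changes $L_\Omega$ by at most $\|g-g'\|$ in norm. So we may assume $g\in C_c(G')$. The map $\alpha:\bar H\to G'$ is linear and injective, hence
\[
K=\{h\in\bar H:\alpha(h)\in(\supp g)^{-1}\supp g\}
\]
is compact. The restriction of each $g_x$ to $H$ is supported in a left translate of $K$.

For $\delta>0$ the set $X=\{x:\mu(\Omega_x)>\delta\}$ has measure at most $|\Omega|/\delta$. Applying Theorem~\ref{thm:local} for $x\notin X$, we get
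\[
\|L_\Omega\phi\|^2\le C\delta^{2m/r}\|\phi\|^2+\int_X\|R_{\Omega_x}(\phi g_x)\|^2\,dx .
\]
The integrand is at most $\|g\|_\infty^2\|\phi\|^2$, and $\delta=\sqrt\varepsilon$ yields the second claim. If $\phi_n\to0$ weakly, then by Theorem~\ref{thm:local} the integrand tends to zero for almost every $x$. By dominated convergence, and since $\delta$ is arbitrary, $\|L_\Omega\phi_n\|\to0$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $0\ne\phi\in\cH(H)$ and $Y\in\h\setminus\R Z$. The translates $\phi((sY)^{-1}\cdot)$, $s\in\R$, are linearly independent.
\end{lemma}

\begin{proof}
Restrict a linear relation to a generic coset $(\R Y)h$ on which $\phi\neq0$. This gives a relation between translates of a non-zero function in $L^2(\R)$. After a Fourier transform, a trigonometric polynomial vanishes on a set of positive measure, so its coefficients are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
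We first show that $\|L_\Omega\|<1$ whenever $|\Omega|<\infty$. Let $\mathcal K(\Omega)$ be the space of all $\phi\in\cH(H)$ with $R_{\Omega_x}(\phi g_x)=\phi g_x$ for almost every $x$. It increases with $\Omega$ and consists of the vectors with $\|L_\Omega\phi\|=\|\phi\|$. By Lemma~\ref{lem:L} it is finite-dimensional.

If $\|L_\Omega\|=1$, compactness provides $0\ne\phi\in\mathcal K(\Omega)$. Take $Y\in\h\setminus\R Z$. By continuity of translation in $L^1$, there are distinct $z_j\in\R Y$ with $|\alpha(z_j)\Omega\setminus\Omega|\le2^{-j}$. Then $\Omega'=\bigcup_j\alpha(z_j)\Omega$ has finite measure. By \eqref{eq:cov}, all $\phi(z_j^{-1}\cdot)$ belong to $\mathcal K(\Omega')$, which contradicts Lemma~\ref{lem:indep}.

In view of \eqref{eq:energy}, it remains to show that $\rho(a)=\|L_{a\Omega}\|$ is bounded away from one on $G'$. We have $\|L_{a\Omega}-L_{b\Omega}\|=\|L_{a\Omega\triangle b\Omega}\|$, so $\rho$ is continuous by Lemma~\ref{lem:L}. By \eqref{eq:cov} it is invariant under left multiplication by $\alpha(H)$.

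Choose $g'\in C_c(G')$ with $\|g-g'\|\le1/4$. By Lemma~\ref{lem:L} there is a compact $X\subseteq G'$ such that deleting the sections $\Omega_x$, $x\notin X$, changes every $L_{a\Omega}$ by at most $1/4$. After both modifications the operator is zero, unless $a\in\alpha(H)(\supp g')^{-1}X^{-1}$. Outside this set, therefore, $\rho\le1/2$. On this set $\rho$ attains its maximum, which is less than one by the first part.
\end{proof}

\section{General homomorphisms}\label{sec:general}

\begin{theorem}\label{thm:general}
Assume $Z\in\ker\alpha$, $\h\not\subseteq\ker\alpha$ and $|\Omega|<\infty$. If $f\in\cH(G)$ satisfies $\cE_\Omega(f)=\|f\|^2$, then $f=0$.
\end{theorem}

\begin{proof}
We use induction on $\dim\ker\alpha$, starting from Theorem~\ref{thm:inj}. Suppose $\ker\alpha\ne\R Z$. A non-zero ideal of $\bar\g$ meets the centre, so there is $Y\in\ker\alpha\setminus\R Z$ with $[\g,Y]\subseteq\R Z$. The centralizer $\mathfrak k$ of $Y$ is an ideal of codimension at most one. Put
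\[
\g_c=\mathfrak k/\R(Y-cZ),\qquad c\in\R .
\]
The map $\alpha$ induces homomorphisms $\alpha_c:G_c\to G'$ with smaller kernels. Each $\xi\in\g_1^*$ with $\xi(Y)=c$ induces a functional $\xi_c$ on $\g_c$. For invariant $\Sigma$ let $\Sigma^c=\{\xi_c:\xi\in\Sigma,\ \xi(Y)=c\}$, and define $\Omega^c$ section by section. We denote by $\omega_c,\mu_c,\h_c$ the objects attached to $\g_c$, and claim that $|\Omega^c|<\infty$ for almost all $c$.

\textbf{Case 1.} $\mathfrak k=\g$. The hyperplanes $\xi(Y)=c$ are the spaces $(\g_c)_1^*$, with the same orbits. For all but finitely many $c$ the maximal rank on them is $2d$, and then $\omega=\pm dc\wedge\omega_c$. Hence $\mu(\Sigma)=\int\mu_c(\Sigma^c)\,dc$ and $|\Omega|=\int|\Omega^c|\,dc$.

\textbf{Case 2.} $\g=\R X\oplus\mathfrak k$ with $[X,Y]=Z$. The subgroup $\R Y$ acts on $\g_1^*$ by translating $\xi(X)$ and fixing $\xi|_{\mathfrak k}$. Thus every invariant set is the preimage of its restriction to $\mathfrak k$. The subgroup $\R X$ translates $\xi(Y)$, while $\exp\mathfrak k$ fixes it. Consequently, intersection with the slice
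\[
\{\xi\in\g_1^*:\xi(X)=0,\ \xi(Y)=c\}\cong(\g_c)_1^*
\]
is a bijection from $G$-orbits to $G_c$-orbits. In a basis consisting of $X$, $Y$ and elements of $\mathfrak k$, the row of $B_\xi$ belonging to $Y$ has a single non-zero entry, equal to $-1$. Therefore $\operatorname{rank}B_\xi=\operatorname{rank}B_{\xi_c}+2$. Expanding the Pfaffians along this row shows that $\omega$ restricts to $\pm\omega_c$ on the slice. Integration over a cross-section inside the slice gives $\mu(\Sigma)=\mu_c(\Sigma^c)$. So $|\Omega^c|=|\Omega|$, and the claim is proved.

Next we check the geometric hypothesis. By \eqref{eq:dp}, the condition $\g_\xi\not\subseteq\ker\alpha$ defines a Zariski open subset of $U$, which is non-empty by assumption. For all but finitely many $c$ it contains a $\xi$ with $\xi(Y)=c$ and $\xi_c$ regular. We have $\g_\xi\subseteq\mathfrak k$ because $\xi(Z)=1$, and the image of $\g_\xi$ in $\g_c$ stabilizes $\xi_c$. Hence $\h_c\not\subseteq\ker\alpha_c$.

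The functions $g_x$ are constant along $\R Y$. Applying the two parts of Lemma~\ref{lem:red} in succession, we find
\[
\|f\|^2-\cE_\Omega(f)=\int_{G/\exp\mathfrak k}\int_\R\Big(\|(f^s)_c\|^2-\cE_{\alpha(s)^{-1}\Omega^c}\big((f^s)_c\big)\Big)\,dc\,ds ,
\]
where the energy on the right refers to $G_c$ and $\alpha_c$. The integrand is non-negative, so it vanishes almost everywhere. By the induction hypothesis $(f^s)_c=0$ for almost all $(s,c)$, and thus $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the untwisted case. Part (i) is Theorem~\ref{thm:inj}, and the positive statement in (ii) is Theorem~\ref{thm:general}.

To show that stability fails in (ii), take a non-zero central $Y\in\ker\alpha$. For a Borel set $I\subseteq\R$ let $\Sigma_I=\{\xi:\xi(Y)\in I\}$. By Lemma~\ref{lem:red}(a), $Q_{\Sigma_I}$ acts along the cosets of $\R Y$, so it commutes with multiplication by $g_x$. Hence
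\begin{equation}\label{eq:central}
\W_\alpha(Q_{\Sigma_I}f,g)=1_{\Sigma_I}\W_\alpha(f,g).
\end{equation}
Fix non-zero $f,g$ and $j\ge1$. Choose $\Omega_j$ of finite measure whose complement carries less than the fraction $1/j$ of the energy of $\W_\alpha(f,g)$. Every hyperplane $\xi(Y)=c$ is $\mu$-null. So we can partition $\R$ into finitely many sets $I$ with $|\Omega_j\cap(G'\times\Sigma_I)|\le2^{-j}$. By \eqref{eq:central}, for one of them, say $I_j$, the function $f_j=Q_{\Sigma_{I_j}}f$ is non-zero and $\W_\alpha(f_j,g)$ has less than the fraction $1/j$ of its energy outside $\Omega_j\cap(G'\times\Sigma_{I_j})$. The union of these sets has finite measure, and the $f_j$ violate \eqref{eq:stable}.

For (iii), choose $\Sigma$ with $0<\mu(\Sigma)<\infty$ and $0\ne f_0=Q_\Sigma f_0$. Take a compact $K\subseteq G$ with $f=f_01_{KH}\ne0$, and $0\ne g\in C_c(G')$. The function $1_{KH}g_x$ is constant on the cosets of $H$, so $Q_\Sigma(fg_x)=fg_x$ by \eqref{eq:fibre}. Thus $\W_\alpha(f,g)$ is supported in $\alpha(K)(\supp g)^{-1}\times\Sigma$, a set of finite measure.
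\end{proof}

The criterion can be checked by linear algebra, without any representation theory.

\medskip\noindent\fbox{\parbox{0.96\textwidth}{
Input: a basis $X_1,\dots,X_n$ of $\g$ and the matrix $A$ of $\alpha$.
\begin{enumerate}
\item If $\operatorname{rank}A=n$, the principle holds stably.
\item Otherwise form $B(\xi)=(\xi[X_i,X_j])_{i,j}$, and compare the ranks of $B(\xi)$ and $\binom{B(\xi)}{A}$ over the field of rational functions in $\xi$.
\item If the ranks differ, the principle holds but is not stable. If they agree, it fails.
\end{enumerate}}}

\section{Quadratic representations and the Fourier pair}\label{sec:quad}

For $G'=G$ and $\alpha(H)\ne\{e\}$, Theorem~\ref{thm:main} also covers the quadratic representation $\W_\alpha(f,f)$. We now treat trivial $\alpha$, where the sesquilinear principle fails. Throughout this section we are in the untwisted case.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
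Identify $E$ with an invariant subset of $\g^*$. Balls of radius $R$ in $G$ have volume at most $C(1+R)^\nu$ for some $\nu$. Put $M=r(\nu+1)$, with $r$ from Theorem~\ref{thm:local}. Let $(y_i)$ be a maximal $1$-separated subset of $H$ for the metric of $G$, and let $K=\{h\in H:|h|\le1\}$. The sets $y_iK$ cover $H$, and $\sum_i(1+|y_i|)^{-\nu-1}<\infty$.

Call $A\subseteq H$ \emph{admissible} if $\int_A(1+|h|)^M\,dh<\infty$. Partition such a set into pieces $A_i\subseteq y_iK$. Then $|A_i|\le C(1+|y_i|)^{-M}$, and Theorem~\ref{thm:local} gives
\[
\sum_i\|R_E1_{A_i}\|\le C\sum_i(1+|y_i|)^{-\nu-1}<\infty .
\]
Each term is compact, so $R_E1_A$ is compact.

We claim that $\|R_E1_A\|<1$. Otherwise some non-zero $\phi=R_E\phi$ is supported in $A$. Fix $0\ne Y\in\h$. Left translation is continuous in $L^1(H,(1+|h|)^Mdh)$, so there are distinct $z_j\in\R Y$ with $\int_{z_jA\setminus A}(1+|h|)^M\,dh\le2^{-j}$. The set $A'=\bigcup_jz_jA$ is admissible. The compact operator $R_E1_{A'}$ fixes all $\phi(z_j^{-1}\cdot)$, contrary to Lemma~\ref{lem:indep}.

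Since $|h|\le|s|+|sh|$, Fubini's theorem and \eqref{eq:moment} show that $A_s=\{h\in H:sh\in S\}$ is admissible for almost every coset $sH$. If $f=1_Sf=Q_Ef$, then $f^s=R_E1_{A_s}f^s$ by \eqref{eq:fibre}. Hence $f=0$.

If $H=G$, we have shown $\|Q_E1_S\|<1$. Then \eqref{eq:pair} follows from
\[
\|f\|\le\|Q_E1_S\|\,\|f\|+\|1_{S^c}f\|+\|f-Q_Ef\| .
\]

If $H\ne G$, take $0<\mu(E)<\infty$ and a unit vector $\phi=R_E\phi$. Choose compact sets $K_j\subseteq H$ with $\|\phi\|_{L^2(H\setminus K_j)}\le1/j$. In a linear complement of $\h$, choose sets $C_j$ of positive measure so small that $\int_{C_jK_j}(1+|y|)^M\,dy\le2^{-j}$. Then $S=\bigcup_jC_jK_j$ satisfies \eqref{eq:moment}, and the functions $f_j(sh)=1_{C_j}(s)\phi(h)$ violate \eqref{eq:pair}.
\end{proof}

\section{Examples}\label{sec:ex}

\textbf{Metaplectic Wigner distributions.} The reductions in \cite[Sections 3--5]{GS} bring every metaplectic Wigner distribution into the form of the Fourier transform of
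\[
(y,u)\mapsto e^{2\pi iy\cdot P_{12}u}f(y)\overline{g(u)},
\]
with a real $d\times d$ matrix $P_{12}$. They use only chirps, linear changes of variables, and unitary operators applied to $f$ and $g$ separately. Integration in $u$ gives $\W_\alpha(f,\hat g)$ with $\alpha=P_{12}^t$. Here $H=\R^d$, so Theorem~\ref{thm:main} returns their condition $P_{12}\ne0$.

\medskip
\textbf{The Heisenberg and Engel groups.} For the Heisenberg group every regular stabilizer is the centre. So $\W_\alpha$ satisfies Benedicks's principle only for injective $\alpha$. The Engel algebra has the brackets $[X_4,X_3]=X_2$ and $[X_4,X_2]=X_1$. For $\xi_1\ne0$,
\[
\g_\xi=\operatorname{span}\{X_1,\ \xi_1X_3-\xi_2X_2\},\qquad\text{hence}\quad\h=\operatorname{span}\{X_1,X_2,X_3\}.
\]
The map onto $G/[G,G]$ does not annihilate $X_3$ and falls under case (ii). The map onto the last coordinate falls under case (iii).

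\medskip
\textbf{The role of the moment condition.} Let $\g=\R^3\times\R^3$ with $[(v,z),(v',z')]=(0,v\times v')$, and let $(\eta,\zeta)$ be the dual variables. For $\zeta\ne0$ the stabilizer is $\R\zeta\times\R^3$, so $H=G$. The generic orbits are labelled by $\zeta$ and $\lambda=\zeta\cdot\eta$, and $d\mu=d\zeta\,d\lambda$. Since $xy=x+e^{\frac12\ad x}y$, a change of variables in \eqref{eq:Q} shows that $Q_\Sigma$ is the Euclidean Fourier multiplier $1_\Sigma$.

With $\varepsilon_j=2^{-j}$, consider the Gaussians $f_j(v,z)=\exp(-\pi\varepsilon_j^{-4}|v|^2-\pi\varepsilon_j^2|z|^2)$ and the sets
\[
S_j=\{|v|\le j\varepsilon_j^2,\ |z|\le j/\varepsilon_j\},\qquad
E_j=\{|\zeta|\le j\varepsilon_j,\ |\lambda|\le j^2/\varepsilon_j\}.
\]
The fractions of the energy of $f_j$ outside $S_j$ and of $\hat f_j$ outside $E_j$ tend to zero. On the other hand, $|S_j|=Cj^6\varepsilon_j^3$ and $\mu(E_j)=C'j^5\varepsilon_j^2$. Thus $S=\bigcup_jS_j$ and $E=\bigcup_jE_j$ have finite measure, and \eqref{eq:pair} fails for them.

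\end{document}
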